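\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\SP{{\mathbb S}}
\def\Oc{{\mathcal O}}
\def\Lc{{\mathcal L}}
\def\Nc{{\mathcal N}}
\def\Dc{{\mathcal D}}
\def\pa{\partial}
\def\db{\bar{\partial}}
\def\ep{\epsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Isodiametric inequality]{Isodiametric inequality for the counting function of scattering resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
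For compactly supported perturbations of the Laplacian in $\R^n$ we bound the leading term of the integrated counting function of the resonances by the diameter and the intrinsic volumes of the convex hull of the perturbation. It follows that in the sharp bound $c_n a^n r^n$ of Stefanov the radius $a$ of a ball containing the perturbation can be replaced by half the diameter of the perturbation. For $n \geq 3$ the resulting bound can be attained only if the convex hull is a ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $P \neq -\Delta$ be an operator of one of the following two types.

\smallskip
(A) $P = -\Delta + V$ in $\R^n$, $n \geq 2$, where $V \in L^{\infty}(\R^n; \C)$ has compact support.

(B) $P = -\Delta_g + V$ in $\R^n \setminus O$, $n \geq 3$ odd, with Dirichlet or Neumann boundary condition. Here $O$ is a possibly empty compact obstacle with smooth boundary and connected complement, $g$ is a smooth metric which is Euclidean outside a compact set, and $V$ is real, bounded and compactly supported.
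\smallskip

Denote by $K$ the convex hull of the perturbation, that is of $O \cup \supp V \cup \supp (g - I)$, and set
$$a = \frac{1}{2}\diam K.$$
The resonances are the poles of the meromorphic continuation of $R(\lambda) = (P - \lambda^2)^{-1}$ from $\im \lambda > 0$. For $n$ odd let $N(r)$ be the number of resonances with $1 \leq |\lambda| \leq r$, counted with multiplicity. For $n$ even we fix an integer $m \neq 0$ and count only the resonances on the sheet $m\pi < \arg \lambda < (m+1)\pi$. As is customary in this problem, we work with the integrated counting function
$$\Nc(r) = n \int_1^r \frac{N(t)}{t}\, dt.$$
One has $\Nc(r) \sim C r^n$ if and only if $N(r) \sim C r^n$ (see Lemma 1 in \cite{St}). We put $\nu = 0$ in case (A), and in case (B)
$$\nu = (2\pi)^{-n} \vol B(0,1)\, \bigl(\vol_g (B \setminus O) - \vol B\bigr),$$
where $B$ is any ball containing $K$.\\

In dimension one the number of resonances of a potential is governed by the diameter of its support. Zworski \cite{Z1} proved that $N(r) \sim \frac{4}{\pi} a r$. In odd dimensions $n \geq 3$ the bound $N(r) \leq C r^n$ is due to Melrose \cite{M}, Zworski \cite{Z3}, Vodev \cite{V} and Sj\"ostrand and Zworski \cite{SZ}. We refer to \cite{DZ} for the history and to \cite{Cue} for effective bounds in terms of norms of $V$. No asymptotic formula can hold in general, since some complex potentials have no resonances \cite{C1}.

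The best constant for perturbations supported in a given ball was found by Stefanov \cite{St}. He proved that if $K$ lies in a ball of radius $a_0$, then
\begin{equation} \label{eq:1.1}
\limsup_{r \to \infty} r^{-n} \Nc(r) \leq 2\nu + c_n a_0^n,
\end{equation}
where
\begin{equation} \label{eq:1.2}
c_n = \frac{n}{2\pi}\int_0^{\pi} h_n(\theta)\, d\theta, \qquad h_n(\theta) = \frac{4}{(n-2)!}\int_0^{\infty} \frac{[-\re \rho(t e^{i\theta})]_+}{t^{n+1}}\, dt
\end{equation}
and $\rho(z) = \log \frac{1 + \sqrt{1 - z^2}}{z} - \sqrt{1 - z^2}$. Equality holds for the ball as an obstacle and for radial potentials with a jump at $|x| = a_0$ (see \cite{Z2}, \cite{St}). For complex potentials the estimate (\ref{eq:1.1}), with a remainder, was obtained by Dinh and Vu \cite{DV} for $n$ odd and recently by Cunningham \cite{Cu} for $n$ even. Generic potentials supported in a ball attain it (see \cite{C2}, \cite{DV}, \cite{Cu}).\\

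These results see the scatterer only through its circumradius $a_0$. In view of the one-dimensional formula, the natural question is whether (\ref{eq:1.1}) holds with $a$ in place of $a_0$, and which shapes are extremal. The bound is in fact quoted with the diameter in the introduction of \cite{Cu}. However, the proofs in \cite{St}, \cite{DV}, \cite{Cu} separate variables in a ball containing the support, and a set of diameter $2a$ need not lie in a ball of radius $a$. For a regular simplex we have $a_0^n = \bigl(\frac{2n}{n+1}\bigr)^{n/2} a^n$, so the loss is exponential in the dimension. To our knowledge, the question has remained open for all $n \geq 2$.

In this paper we answer it and obtain a stronger bound depending on the shape of $K$. Let $V_j(K)$ be the intrinsic volumes of $K$ and let
$$v_j(K) = V_j(K)/V_j(B(0,1)), \quad j = 0, \dots, n-1.$$
Thus $v_0 = 1$, $v_1(K)$ is half the mean width of $K$, and $v_{n-1}(K) = |\pa K|/|\SP^{n-1}|$. For $0 < \theta < \pi$ introduce the function
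$$H(\beta) = (\sin^2 \theta + \sinh^2 \beta)^{1/2}.$$
We have $H^3 H'' = \sin^2\theta \cosh 2\beta + \sinh^4 \beta > 0$. Hence $H - \beta H'$ decreases on $[0, \infty[$ from $\sin \theta$ to $-\infty$ and has a unique zero $\beta_{\theta} > 0$. Set $\ell_{\theta} = H'(\beta_{\theta})$ and
\begin{equation} \label{eq:1.3}
b_j(\theta) = \frac{4}{j!\,(n-j)!} \int_0^{\beta_{\theta}} (\ell_{\theta} - H')^{n-j} (H')^j\, d\beta, \qquad c_{n,j} = \frac{n}{2\pi}\int_0^{\pi} b_j(\theta)\, d\theta.
\end{equation}
We prove the following

\begin{thm}
The constants $c_{n,0}, \dots, c_{n,n-1}$ are positive and their sum is $c_n$. For every operator $P$ of type {\rm (A)} or {\rm (B)} we have
\begin{equation} \label{eq:1.4}
\limsup_{r \to \infty} r^{-n}\Nc(r) \leq 2\nu + \sum_{j=0}^{n-1} c_{n,j}\, a^{n-j} v_j(K).
\end{equation}
\end{thm}

Combining this with the classical inequalities $v_j(K) \leq a^j$, we get

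\begin{cor}
For every operator $P$ of type {\rm (A)} or {\rm (B)},
\begin{equation} \label{eq:1.5}
\limsup_{r \to \infty} r^{-n}\Nc(r) \leq 2\nu + c_n \Bigl(\frac{\diam K}{2}\Bigr)^n.
\end{equation}
The constant $c_n$ is optimal. If equality holds, then $K$ is a ball when $n \geq 3$, and $K$ has constant width when $n = 2$.
\end{cor}

In particular, the resonances of a potential give a sharp lower bound for the diameter of its support. The bound (\ref{eq:1.4}) coincides with (\ref{eq:1.1}) for balls and is strictly smaller for every other $K$. We do not claim that it is optimal for a given $K$ different from a ball, and our method gives no rate for the remainder. It would be interesting to know whether the diameter in (\ref{eq:1.5}) can be replaced by the mean width.\\

The proof of Theorem 1 starts, as in \cite{St}, from Jensen's formula and the Weyl inequality, which reduce the problem to products of singular values. For a ball these are given by Bessel functions. For a general convex body we factor the relevant operator through spaces of polynomials on the complex sphere $\{\omega \in \C^n :\: \omega \cdot \omega = 1\}$, with weights built from the support function. The products of singular values are then bounded by ratios of Gram determinants. The relation between such quantities and Monge--Amp\`ere integrals is known from the work of Berman and Boucksom \cite{BB} and from Kolmogorov's problem on widths (see \cite{BN}).

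The main point is to subtract from the weight of $K$ the radial correction which is optimal for the ball of the same diameter. The corrected weight need not be plurisubharmonic, but its Levi form has at most one negative eigenvalue. In Section 3 we show that this is enough to bound the Gram determinants by the Monge--Amp\`ere integral taken {\it with its sign}. In Section 4 this integral is expressed by intrinsic volumes. The singular values are estimated in Section 5 and the proof is completed in Section 6.

\section{Reduction to singular values}

We write $s_1(T) \geq s_2(T) \geq \dots$ for the singular values of a compact operator $T$. Let
$$(E_{\pm}(\lambda) f)(\omega) = \int e^{\pm i \lambda x \cdot \omega} f(x)\, dx, \quad \omega \in \SP^{n-1}.$$
Choose $\chi_1, \chi_2 \in C_0^{\infty}(\R^n)$ with $\chi_1 = 1$ near a ball containing $K$ and $\chi_2 = 1$ near $\supp \chi_1$. The scattering matrix has the form $I + A(\lambda)$, where
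\begin{equation} \label{eq:2.1}
A(\lambda) = C(n)\lambda^{n-2} E_-(\lambda) [\Delta, \chi_2] R(\lambda) [\Delta, \chi_1]\, {}^t E_+(\lambda)
\end{equation}
(see Section 2 in \cite{St} and Section 2 in \cite{Cu}). Put $s(\lambda) = \det (I + m A(\lambda))$, with $m = 1$ for $n$ odd. We will use two known facts.

\begin{prop}
As $r \to \infty$ we have
\begin{equation} \label{eq:2.2}
\Nc(r) = 2\nu r^n + \frac{n}{2\pi}\int_0^{\pi} \log |s(r e^{i\theta})|\, d\theta + o(r^n).
\end{equation}
Moreover, there is $C > 0$ such that for $r \geq C$,
\begin{equation} \label{eq:2.3}
\log |s(r e^{i\theta})| \leq C r^n, \quad 0 \leq \theta \leq \pi.
\end{equation}
\end{prop}

In case (B) this is Proposition 2 and Theorem 5 in \cite{St}, combined with the Weyl law for the reference operator. In case (A) see Proposition 3.2 and Theorem 3.3 in \cite{DV} for $n$ odd, and Proposition 2.1, Lemma 2.2 and Theorem 2.3 in \cite{Cu} for $n$ even.\\

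For a convex body $L \subset \R^n$ let $T_L(\lambda)$ be the operator in $L^2(L)$ with kernel
$$\int_{\SP^{n-1}} e^{i\lambda (x - x') \cdot \omega}\, d\omega.$$
Its singular values do not change when $L$ is translated. For a trace class operator $T$ set
$$\Dc_r(T) = \sum_j \log \bigl(1 + r^n s_j(T)\bigr).$$

\begin{lem}
Let $K$ be contained in the interior of $L$ and let $0 < \theta < \pi$. Then for $\lambda = r e^{i\theta}$ and $r$ large we have $\log |s(\lambda)| \leq \Dc_r(T_L(\lambda))$.
\end{lem}

{\bf Proof.} First we check that (\ref{eq:2.1}) remains true if $\chi_1 = 1$ only near $K$. Let $w(x) = e^{i\lambda x \cdot \omega}$. If $\chi_1$ is changed by a function $\chi \in C_0^{\infty}(\R^n \setminus K)$, with $\chi_2 = 1$ near $\supp \chi$, then $R(\lambda)[\Delta, \chi] w = -\chi w$, and this is annihilated by $[\Delta, \chi_2]$. If $\chi_2$ is changed by $\chi \in C_0^{\infty}(\R^n \setminus \supp \chi_1)$, then $U = R(\lambda)[\Delta, \chi_1] w$ satisfies $[\Delta, \chi] U = (\Delta + \lambda^2)(\chi U)$, and this is annihilated by $E_-(\lambda)$. Shrinking first $\chi_1$ and then $\chi_2$, we may assume that both are supported in $L$.

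For fixed $\theta$ and large $r$ the resolvent $R(re^{i\theta})$ is uniformly bounded from the dual of the form domain of $P$ to the form domain. Hence $m A = E_- B\, {}^t E_+$, where $B$ is an operator in $L^2(L)$ with $\|B\| = \Oc(r^{n-2})$. Since ${}^t E_+ E_- = T_L$ in $L^2(L)$, we have $s(\lambda) = \det(I + B T_L)$. The Weyl inequality gives
$$|s(\lambda)| \leq \prod_j \bigl(1 + \|B\| s_j(T_L)\bigr),$$
and the lemma follows. \hfill\qed

\section{Gram determinants}

In this section $Y$ is a compact K\"ahler manifold of complex dimension $d \geq 1$ and $\Lc$ is a holomorphic line bundle on $Y$. We describe a smooth Hermitian metric on $\Lc$ by its local weight $\psi$, so that a section $F$ of $\Lc^k$ has pointwise norm $|F| e^{-k\psi}$. With $d^c = \frac{i}{2\pi}(\db - \pa)$, the first Chern form of the metric is $dd^c \psi$. Let $W_k = H^0(Y, \Lc^k)$ and let $\|\cdot\|_{\psi}$ be the $L^2$ norm defined by $\psi$ and by the K\"ahler metric.

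Denote by $\square_q$ the Laplacian $\db\db^* + \db^*\db$ on $(0,q)$-forms with values in $\Lc^k$. Let $\alpha_1, \dots, \alpha_d$ be the eigenvalues of the curvature of $\psi$, so that $(dd^c\psi)^d/d! = (2\pi)^{-d} \alpha_1 \cdots \alpha_d\, dV$. By a theorem of Bismut \cite{Bi} (see Theorem 1.6.1 in \cite{MM}), for fixed $t > 0$ we have, uniformly in $z \in Y$,
\begin{equation} \label{eq:3.1}
\lim_{k \to \infty} k^{-d} \tr e^{-t\square_q/k}(z, z) = (2\pi)^{-d} \sum_{|I| = q}\ \prod_{j \in I} \frac{\alpha_j}{e^{t\alpha_j} - 1} \prod_{j \notin I} \frac{\alpha_j}{1 - e^{-t\alpha_j}}.
\end{equation}
No positivity is assumed here, and the factors are equal to $1/t$ if $\alpha_j = 0$. We note two consequences. First, the alternating sum over $q$ of the right hand sides is $(2\pi)^{-d}\alpha_1 \cdots \alpha_d$. Second, if the curvature has fewer than $q$ negative eigenvalues at every point, then by dominated convergence
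\begin{equation} \label{eq:3.2}
\lim_{t \to \infty} \lim_{k \to \infty} k^{-d} \tr e^{-t\square_q/k} = 0.
\end{equation}

The proof of the next result uses the variation of a truncated analytic torsion. We take this argument from Berman \cite{B}, who related Gram determinants to the exponentially small eigenvalues of $\square_q$ (see also \cite{BV} and Section 6 in \cite{BB}). Under our hypothesis these eigenvalues contribute with a definite sign.

\begin{prop}
Let $\psi_{\tau} = \psi_0 - \tau f$, where $f \in C^{\infty}(Y; \R)$. Assume that $dd^c\psi_0 > 0$ and that $dd^c \psi_1$ has at most one negative eigenvalue at every point. Let $\delta_k(\tau)$ be the product of the singular values of the identity map $(W_k, \|\cdot\|_{\psi_0}) \to (W_k, \|\cdot\|_{\psi_{\tau}})$. Then
\begin{equation} \label{eq:3.3}
\limsup_{k \to \infty} \frac{\log \delta_k(1)}{k^{d+1}} \leq \frac{1}{d!}\int_0^1 \int_Y f\, (dd^c \psi_{\tau})^d\, d\tau.
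\end{equation}
\end{prop}

{\bf Proof.} Since $dd^c\psi_0 > 0$, for large $k$ and $\tau = 0$ we have $\square_q \geq 1$ for all $q \geq 1$ (see Section 1.5 in \cite{MM}). In particular $H^q(Y, \Lc^k) = 0$, so $\square_q$ is invertible for $q \geq 1$ and all $\tau$.

Let $\mu_{q,j}(\tau)$, $0 \leq q \leq d-1$, be the non-zero eigenvalues of $\db^*\db$ on $(0,q)$-forms for the weight $\psi_{\tau}$. They are also the non-zero eigenvalues of $\db\db^*$ on $(0, q+1)$-forms. By analytic perturbation theory we may label them smoothly in $\tau$. Let $\xi_{q,j}$ be corresponding orthonormal eigenforms and put $\eta_{q,j} = \mu_{q,j}^{-1/2}\, \db\xi_{q,j}$. The scalar products depend on $\tau$ through the factor $e^{2k\tau f}$. Differentiating the Rayleigh quotient $\|\db \xi\|^2/\|\xi\|^2$, we get
\begin{equation} \label{eq:3.4}
\frac{d}{d\tau} \log \mu_{q,j} = 2k \bigl(\la f\eta_{q,j}, \eta_{q,j}\ra - \la f\xi_{q,j}, \xi_{q,j}\ra\bigr).
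\end{equation}
Consequently, with $C$ independent of $k$,
\begin{equation} \label{eq:3.5}
\mu_{q,j}(\tau) \geq e^{-Ck}, \quad 0 \leq \tau \leq 1.
\end{equation}

Introduce
$$G(x) = \int_1^{\infty} e^{-tx}\, \frac{dt}{t} > 0, \qquad \Theta_q(\tau) = \sum_j G\bigl(\mu_{q,j}(\tau)/k\bigr).$$
We have $x G'(x) = -e^{-x}$, and (\ref{eq:3.4}) allows us to differentiate $\Theta_q$ term by term. Next, $\delta_k^2$ is a ratio of Gram determinants, so $\frac{d}{d\tau}\log \delta_k = k \tr (f \Pi_{\tau})$, where $\Pi_{\tau}$ is the orthogonal projection on $W_k = \ker \square_0$. The forms $\xi_{q,j}$ and $\eta_{q-1,j}$, completed for $q = 0$ by an orthonormal basis of $W_k$, form an orthonormal basis of eigenforms of $\square_q$. Therefore
\begin{equation} \label{eq:3.6}
\frac{d}{d\tau}\Bigl(\log \delta_k + \frac{1}{2}\sum_{q=0}^{d-1} (-1)^q \Theta_q\Bigr) = k \sum_{q=0}^{d} (-1)^q \tr \bigl(f e^{-\square_q/k}\bigr).
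\end{equation}

By (\ref{eq:3.1}), for each $\tau$ the right hand side of (\ref{eq:3.6}) divided by $k^{d+1}$ converges to $\frac{1}{d!}\int_Y f (dd^c\psi_{\tau})^d$. It is also bounded uniformly in $\tau \in [0,1]$ and $k$. Indeed, the Weitzenb\"ock formula gives $2\square_q = \nabla^*\nabla + \Oc(k)$, and by domination of semigroups \cite{HSU} we obtain $\tr e^{-\square_q/k} \leq C \tr e^{\Delta_Y/2k} = \Oc(k^d)$. We integrate (\ref{eq:3.6}) over $[0,1]$ and drop the non-positive terms $-\Theta_q(1)$, $q$ even, and $-\Theta_q(0)$, $q$ odd. This yields
$$\log \delta_k(1) \leq \frac{k^{d+1}}{d!}\int_0^1\!\! \int_Y f (dd^c\psi_{\tau})^d d\tau + \frac{1}{2}\sum_{q \ {\rm even}} \Theta_q(0) + \frac{1}{2}\sum_{q\ {\rm odd}} \Theta_q(1) + o(k^{d+1}).$$

It remains to show that both sums are $o(k^{d+1})$. Each of their terms is at most $\tr G(\square_{q+1}/k)$, where either $\tau = 0$ and $q + 1 \geq 1$, or $\tau = 1$ and $q + 1 \geq 2$. In both cases (\ref{eq:3.2}) holds in degree $q+1$. Let $\ep > 0$ and let $\mu$ be an eigenvalue of $\square_{q+1}$. If $\mu \leq \ep k$, then $G(\mu/k) \leq Ck$ by (\ref{eq:3.5}). If $\mu \geq \ep k$, then $G(\mu/k) \leq \ep^{-1}e^{-\mu/k}$. Thus
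$$\tr G(\square_{q+1}/k) \leq C e\, k \tr e^{-\square_{q+1}/(\ep k)} + \ep^{-1}\tr e^{-\square_{q+1}/k}.$$
We divide by $k^{d+1}$ and let $k \to \infty$ and then $\ep \to 0$. By (\ref{eq:3.1}) and (\ref{eq:3.2}) the limit is zero. \hfill\qed

\section{Monge--Amp\`ere integrals on the complex sphere}

From now on $d = n-1$ and $0 < \theta < \pi$ is fixed. Let
$$X = \{\omega \in \C^n :\: \omega_1^2 + \dots + \omega_n^2 = 1\}.$$
The closure $Y$ of $X$ in the projective space ${\mathbb P}^n$ is a smooth quadric of dimension $d$. We take $\Lc = \Oc(1)\vert_Y$ with its standard trivialization over $X$. Every polynomial in $\omega$ of degree at most $k$ defines an element of $W_k$, and $\dim W_k = \Oc(k^d)$. A smooth metric on $\Lc$ is given by a function $\psi$ on $X$ such that $\psi - \psi_{FS}$ extends smoothly to $Y$, where $\psi_{FS} = \frac{1}{2}\log(1 + |\omega|^2)$. Since $Y$ has degree two, $\int_X (dd^c\psi_{FS})^d = 2$.

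Every point of $X$ can be written as
$$\omega = e \cosh \beta + i e' \sinh \beta, \quad \beta \geq 0,$$
with orthonormal vectors $e, e' \in \R^n$. Then $|\omega|^2 = \cosh 2\beta$, the set $\{\beta = 0\}$ is $\SP^{n-1}$, and smooth even functions of $\beta$ are smooth on $X$. The following formula is a standard property of Grauert tubes (see \cite{GS}). We include the proof to fix the constant.

\begin{lem}
For a smooth even function $F(\beta)$ and $b > 0$ we have
$$\int_{\{\beta < b\}} (dd^c F)^d = 2 F'(b)^d.$$
\end{lem}

{\bf Proof.} For $\beta > 0$,
$$d^c |\omega|^2 = \frac{1}{\pi}\bigl(\re \omega \cdot d \im \omega - \im \omega \cdot d \re \omega\bigr) = \frac{\sinh 2\beta}{\pi}\, e \cdot de'.$$
Hence $d^c\beta = \frac{1}{2\pi}\, e \cdot de'$ does not depend on $\beta$. By the Stokes formula the integral is equal to
$$F'(b)^d \int_{\{\beta = b\}} d^c\beta \wedge (dd^c\beta)^{d-1} = C F'(b)^d,$$
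with $C$ independent of $b$ and $F$. For $F = \psi_{FS}$ we have $F' = \tanh \beta$. Letting $b \to \infty$, we find $C = 2$. \hfill\qed\\

Consider the map $y : X \to \R^n$ with pluriharmonic components
$$y(\omega) = \im (e^{i\theta}\omega) = e \sin\theta \cosh\beta + e'\cos\theta\sinh\beta.$$
Notice that $|y| = H(\beta) > 0$. We call a convex body $L$ {\it regular} if its support function $\sigma_L(y) = \max_{x \in L} x \cdot y$ is smooth for $y \neq 0$ and its Hessian $\sigma_L''(y)$ is positive definite on $y^{\perp}$. For $|y| = 1$ the eigenvalues of $\sigma_L''(y)$ on $y^{\perp}$ are the principal radii of curvature of $\pa L$. The mean over $\SP^{n-1}$ of their $j$-th elementary symmetric function is $\binom{d}{j} v_j(L)$ (see Chapters 2, 4 and 5 in \cite{Sc}). Put
$$\varphi_L(\omega) = \sigma_L(y(\omega)).$$

\begin{lem}
Let $L$ be regular. Then $\varphi_L$ is strictly plurisubharmonic on $X$. If $u(\beta)$ and $F(\beta)$ are smooth even functions and $u$ has compact support, then for $0 \leq j \leq d$,
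\begin{equation} \label{eq:4.1}
\int_X u\, (dd^c\varphi_L)^j \wedge (dd^c F)^{d-j} = 2 v_j(L) \int_0^{\infty} (-u')\, (H')^j (F')^{d-j}\, d\beta.
\end{equation}
\end{lem}

{\bf Proof.} The Levi form of $\varphi_L$ on a complex tangent vector $\zeta$ is a positive multiple of $\sigma_L''(y)\zeta \cdot \bar{\zeta}$. It is non-negative and vanishes only for $\zeta \in \C y$. The tangent vectors satisfy $\omega \cdot \zeta = 0$, while $\re (\omega \cdot y) = \sin\theta\cosh^2\beta \neq 0$. This proves the first statement.

For the unit ball we have $\varphi_L = H(\beta)$. Lemma 2 and an integration by parts give
$$\int_X u\, (dd^c (tH + F))^d = 2\int_0^{\infty} (-u') (tH' + F')^d\, d\beta, \quad t \in \R.$$
Comparing the coefficients of $t^j$, we obtain (\ref{eq:4.1}) in this case.

For general $L$ we have $dd^c\varphi_L = \sum_{p,q} \pa_p\pa_q \sigma_L(y)\, dy_p \wedge d^c y_q$. Thus at each point $(dd^c\varphi_L)^j$ is a linear function of the matrix $\Lambda^j \sigma_L''(y)$ of $j \times j$ minors, with coefficients independent of $L$. The group $O(n)$ acts holomorphically on $X$, preserves $\beta$ and commutes with $y$. Hence the left hand side of (\ref{eq:4.1}) does not change if $L$ is replaced by $gL$, $g \in O(n)$, and we may average over $g$.

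For fixed $y$, the average of $\Lambda^j \sigma_{gL}''(y)$ is a symmetric operator which vanishes on the orthogonal complement of $\Lambda^j(y^{\perp})$ and commutes with $O(y^{\perp})$. The representation $\Lambda^j(y^{\perp})$ of this group is irreducible, so the average is scalar on it. Taking the trace, we see that the scalar is $|y|^{-j} v_j(L)$. This is $v_j(L)$ times the corresponding quantity for the unit ball, and (\ref{eq:4.1}) follows. \hfill\qed

\section{The singular values of $T_L(\lambda)$}

This section is devoted to the following estimate.

\begin{prop}
Let $L$ be a regular convex body. Let $\gamma \in C_0^{\infty}(]0, \infty[)$ satisfy
\begin{equation} \label{eq:5.1}
\gamma \geq 0, \qquad \int_0^{\infty} \gamma\, d\beta \geq \frac{1}{2}\diam L\, \sin\theta.
\end{equation}
Then
\begin{equation} \label{eq:5.2}
\limsup_{r \to \infty} r^{-n} \Dc_r\bigl(T_L(re^{i\theta})\bigr) \leq \sum_{j=0}^{n-1} \frac{4 v_j(L)}{j!\,(n-j)!}\int_0^{\infty} \gamma^{n-j} (H')^j\, d\beta.
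\end{equation}
\end{prop}

{\bf Proof.} We may suppose that $0 \in L \subset \{|x| \leq R\}$. Set $\lambda = re^{i\theta}$ and $\varphi^{\pm} = \varphi_{\mp L} \geq 0$. Then
$$|e^{\pm i\lambda x \cdot \omega}| \leq e^{r\varphi^{\pm}(\omega)}, \quad x \in L,\ \omega \in X.$$
Introduce the smooth even function $u(\beta) = \int_{|\beta|}^{\infty} \gamma(t)\, dt \geq 0$. For real $\omega$ we have $y = \omega \sin\theta$ and $\sigma_L(\omega) + \sigma_L(-\omega) \leq \diam L$. Therefore (\ref{eq:5.1}) implies
\begin{equation} \label{eq:5.3}
(\varphi^+ - u) + (\varphi^- - u) \leq 0 \quad {\rm on}\ \SP^{n-1}.
\end{equation}
This is the only place where the diameter is used.\\

We first modify $\varphi^{\pm}$ near infinity to obtain metrics on $\Lc$. Choose $\rho_1 > 1$ so that $\supp u \subset \{|\omega| < \rho_1\}$, and put $\rho_2 = 2\rho_1$. For $M > 0$ let
$$g_M = M \Bigl(\psi_{FS} - \frac{1}{2}\log (1 + \rho_1^2)\Bigr) - 2.$$
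For $|\omega| \leq \rho_1$ we have $g_M \leq \varphi^{\pm} - 2$. Since $\rho_2^2 > 1 + \rho_1^2$, we can fix $M$ so large that
\begin{equation} \label{eq:5.4}
g_M(\omega) \geq M \log \frac{|\omega|}{\rho_2} + 2R\rho_2 + 2 \quad {\rm for}\ |\omega| \geq \rho_2
\end{equation}
and also
\begin{equation} \label{eq:5.5}
e^{R\rho_2}\bigl(eR\rho_2/M\bigr)^M \leq e^{-R-1}.
\end{equation}
As $\varphi^{\pm} \leq R|\omega|$, we have $g_M \geq \varphi^{\pm} + 2$ for $\rho_2 \leq |\omega| \leq 2\rho_2$.

Let $\max_*$ be a regularized maximum: a smooth convex function of two variables, non-decreasing in each of them, which is at least the maximum and equals it when the variables differ by more than one. Define $\psi_0^{\pm}$ by
$$M\psi_0^{\pm} = {\max}_* (\varphi^{\pm}, g_M) \ \ {\rm for}\ |\omega| < 2\rho_2, \qquad M\psi_0^{\pm} = g_M \ \ {\rm for}\ |\omega| > \rho_2.$$
By Lemma 3 these are smooth metrics on $\Lc$ with positive curvature. They satisfy $M\psi_0^{\pm} = \varphi^{\pm}$ near $\supp u$ and $M\psi_0^{\pm} \geq \varphi^{\pm}$ for $|\omega| \leq \rho_2$. Put
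$$\psi_{\tau}^{\pm} = \psi_0^{\pm} - \tau u/M.$$
We can write $-u = F(|\omega|^2)$ with $F' \geq 0$. Then
$$dd^c(-u) = F'\, dd^c|\omega|^2 + F''\, d|\omega|^2 \wedge d^c|\omega|^2$$
is non-negative on the kernel of $\pa |\omega|^2$, which has complex codimension at most one. Hence $dd^c\psi_1^{\pm}$ has at most one negative eigenvalue, and Proposition 2 applies.\\

Next we replace the exponentials by polynomials. Let $k$ be the smallest integer with $k \geq Mr$, and let $p_k(z) = \sum_{j \leq k} z^j/j!$. For $|z| \leq z_0 := rR\rho_2$, Taylor's formula and (\ref{eq:5.5}) give
\begin{equation} \label{eq:5.6}
|e^z - p_k(z)| \leq e^{z_0}\Bigl(\frac{e z_0}{k+1}\Bigr)^{k+1} \leq e^{-(R+1)r}.
\end{equation}
We claim that
\begin{equation} \label{eq:5.7}
|p_k(\pm i\lambda x \cdot \omega)| \leq 2 e^{k\psi_0^{\pm}(\omega)}, \quad x \in L,\ \omega \in X.
\end{equation}
For $|\omega| \leq \rho_2$ this follows from (\ref{eq:5.6}), since $0 \leq r\varphi^{\pm} \leq k\psi_0^{\pm}$ there. For $|\omega| \geq \rho_2$ the left hand side is at most $(|\omega|/\rho_2)^k e^{z_0}$, and we apply (\ref{eq:5.4}).

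Let $T'$ be the operator in $L^2(L)$ with kernel
$$\int_{\SP^{n-1}} p_k(i\lambda x \cdot \omega)\, p_k(-i\lambda x' \cdot \omega)\, d\omega.$$
The difference $T_L - T'$ is an integral over $\SP^{n-1}$ of operators of rank at most two, and by (\ref{eq:5.6}) its trace norm is $\Oc(e^{-r})$. The inequality $\det(I + |A + B|) \leq \det(I + |A|)\det(I + |B|)$ (see \cite{Si}) yields
\begin{equation} \label{eq:5.8}
\Dc_r(T_L) \leq \Dc_r(T') + \Oc(r^n e^{-r}).
\end{equation}

Now we factor $T'$. Define $J_{\pm} : L^2(L) \to (W_k, \|\cdot\|_{\psi_0^{\pm}})$ by
$$(J_{\pm} w)(\omega) = \int_L p_k(\pm i\lambda x \cdot \omega)\, w(x)\, dx.$$
By (\ref{eq:5.7}), $\|J_{\pm}\| = \Oc(1)$. Let $\iota_{\pm}$ be the identity map $(W_k, \|\cdot\|_{\psi_0^{\pm}}) \to (W_k, \|\cdot\|_{\psi_1^{\pm}})$, and let $\delta_k^{\pm}$ be the product of its singular values. All of them are at least one, because $u \geq 0$. Finally, consider the bilinear form
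$$Q(F_+, F_-) = \int_{\SP^{n-1}} F_+ F_-\, d\omega, \quad F_{\pm} \in W_k.$$
The mean value inequality on coordinate balls of radius $1/k$ shows that $|F_{\pm}| e^{-k\psi_1^{\pm}} \leq C k^d \|F_{\pm}\|_{\psi_1^{\pm}}$ on $\SP^{n-1}$. By (\ref{eq:5.3}) we have $\psi_1^+ + \psi_1^- \leq 0$ there, hence
$$|Q(F_+, F_-)| \leq C k^{2d}\, \|F_+\|_{\psi_1^+} \|F_-\|_{\psi_1^-}.$$

We have $\int_L w_+ (T' w_-)\, dx = Q(\iota_+ J_+ w_+, \iota_- J_- w_-)$. Thus $T'$ is the product of ${}^t J_+$, ${}^t\iota_+$, an operator of norm $\Oc(k^{2d})$, $\iota_-$ and $J_-$. Its rank is at most $\dim W_k$. Horn's inequality for the singular values of a product (see \cite{Si}) implies that for every $l \leq \dim W_k$,
$$\prod_{j \leq l} s_j(T') \leq (Ck^{2d})^l \prod_{j \leq l} s_j(\iota_+)\, s_j(\iota_-) \leq (Ck^{2d})^l\, \delta_k^+ \delta_k^-.$$
Take for $l$ the number of $j$ with $r^n s_j(T') \geq 1$. Since $\dim W_k = \Oc(k^d)$, we get
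\begin{equation} \label{eq:5.9}
\Dc_r(T') \leq \log \delta_k^+ + \log\delta_k^- + \Oc(k^d \log k).
\end{equation}

We apply Proposition 2 with $f = u/M$. Recalling that $k/r \to M$ and $d + 1 = n$, we obtain
$$\limsup_{r \to \infty} r^{-n}\log\delta_k^{\pm} \leq \frac{1}{d!}\int_0^1\int_X u\, \bigl(dd^c\varphi^{\pm} + \tau\, dd^c(-u)\bigr)^d\, d\tau.$$
We expand the power and use (\ref{eq:4.1}) with $F = -u$. Since $-u' = \gamma$ for $\beta > 0$ and $v_j(-L) = v_j(L)$, the right hand side is
$$\frac{1}{d!}\sum_{j=0}^d \binom{d}{j} \frac{2 v_j(L)}{n-j}\int_0^{\infty} \gamma^{n-j}(H')^j\, d\beta = \sum_{j=0}^{n-1}\frac{2v_j(L)}{j!\,(n-j)!}\int_0^{\infty}\gamma^{n-j}(H')^j\, d\beta.$$
Together with (\ref{eq:5.8}) and (\ref{eq:5.9}) this proves (\ref{eq:5.2}). \hfill\qed

\section{Proof of Theorem 1}

We begin by identifying the constants.

\begin{lem}
For $0 < \theta < \pi$ we have $b_j(\theta) > 0$ and $\sum_{j=0}^{n-1} b_j(\theta) = h_n(\theta)$.
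\end{lem}

{\bf Proof.} The function $H' = \sinh\beta\cosh\beta/H$ increases from $0$ to $\infty$ on $[0, \infty[$, so $b_j(\theta) > 0$. Given $\beta > 0$, put $\ell = H'(\beta)$ and define $\alpha \in\, ]0, \pi[$ by
$$\cos\alpha = \frac{\cos\theta\sinh\beta}{H}, \qquad \sin\alpha = \frac{\sin\theta\cosh\beta}{H}.$$
For $\zeta = \beta - i\alpha$ a direct calculation gives
$$\cosh\zeta = \ell e^{-i\theta}, \qquad \re(e^{i\theta}\sinh\zeta) = H(\beta).$$
Let $z = e^{i\theta}/\ell = 1/\cosh\zeta$. As $\re \tanh\zeta > 0$, we have $\sqrt{1 - z^2} = \tanh\zeta$ and $\re\rho(z) = \beta - \re\tanh\zeta$. Therefore
$$-\ell \re\rho(e^{i\theta}/\ell) = H(\beta) - \beta\ell.$$
This quantity is positive exactly for $\ell < \ell_{\theta}$, and its derivative with respect to $\ell$ is $-\beta$. We substitute $t = 1/\ell$ in (\ref{eq:1.2}) and integrate twice by parts:
\begin{align*}
h_n(\theta) &= \frac{4}{(n-2)!}\int_0^{\ell_{\theta}} (H - \beta\ell)\,\ell^{n-2}\, d\ell = \frac{4}{(n-1)!}\int_0^{\ell_{\theta}} \beta\, \ell^{n-1}\, d\ell\\
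&= \frac{4}{n!}\int_0^{\beta_{\theta}} \bigl(\ell_{\theta}^n - (H')^n\bigr)\, d\beta.
\end{align*}
It remains to write $\ell_{\theta} = (\ell_{\theta} - H') + H'$ and to use the binomial formula. \hfill\qed\\

Lemma 4 shows that $c_{n,j} > 0$ and $\sum_j c_{n,j} = c_n$. To prove (\ref{eq:1.4}), fix $0 < \theta < \pi$. Let $L$ be a regular convex body containing $K$ in its interior, and set $a_L = \frac{1}{2}\diam L$. By the definition of $\beta_{\theta}$,
$$\int_0^{\beta_{\theta}} (\ell_{\theta} - H')\, d\beta = \ell_{\theta}\beta_{\theta} - H(\beta_{\theta}) + H(0) = \sin\theta.$$
Hence $a_L(\ell_{\theta} - H')$ is the limit in $L^n(]0, \beta_{\theta}[)$ of functions $\gamma \in C_0^{\infty}(]0, \beta_{\theta}[)$ satisfying (\ref{eq:5.1}). From Lemma 1 and Proposition 3 we deduce
$$\limsup_{r \to \infty} r^{-n}\log |s(re^{i\theta})| \leq \sum_{j=0}^{n-1} b_j(\theta)\, a_L^{n-j} v_j(L).$$
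The body $L$ can be taken arbitrarily close to $K$ in the Hausdorff metric, and the diameter and the intrinsic volumes are continuous in this metric (see \cite{Sc}). Consequently,
\begin{equation} \label{eq:6.1}
\limsup_{r \to \infty} r^{-n}\log |s(re^{i\theta})| \leq \sum_{j=0}^{n-1} b_j(\theta)\, a^{n-j} v_j(K), \quad 0 < \theta < \pi.
\end{equation}
The uniform bound (\ref{eq:2.3}) allows us to apply Fatou's lemma in (\ref{eq:2.2}). Integrating (\ref{eq:6.1}) over $\theta$, we obtain (\ref{eq:1.4}), and Theorem 1 is proved. \hfill\qed\\

{\bf Proof of Corollary 1.} The width of $K$ in any direction is at most $2a$. Thus $v_1(K) \leq a$, with equality only if $K$ has constant width. By the Alexandrov--Fenchel inequalities, $v_j(K) \leq v_1(K)^j$, and for $j \geq 2$ equality holds only if $K$ is a ball (see Chapter 7 in \cite{Sc}). Now (\ref{eq:1.4}) can be written as
$$\limsup_{r \to \infty} r^{-n}\Nc(r) \leq 2\nu + c_n a^n - \sum_{j=1}^{n-1} c_{n,j}\, a^{n-j}\bigl(a^j - v_j(K)\bigr),$$
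and all terms of the last sum are non-negative. This gives (\ref{eq:1.5}). If equality holds in (\ref{eq:1.5}), then $v_j(K) = a^j$ for $1 \leq j \leq n-1$. Hence $K$ has constant width, and for $n \geq 3$ it is a ball.

Finally, equality in (\ref{eq:1.5}) holds for a positive multiple of the characteristic function of a ball, by Theorem 3 in \cite{St} for $n$ odd and Theorem 1.4 in \cite{Cu} for $n$ even. In case (B) it holds for the Dirichlet problem outside a ball, by Theorem 1 in \cite{St}. \hfill\qed

\end{document}
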